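# Tight bounds for combinatorial batch codes, unbalanced expanders and generalized girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an integer $r\ge2$ and a real $0<\beta\le r-1$. We prove that the largest $r$-uniform hypergraph on $m$ vertices in which any $i\le k$ edges cover at least $\beta i$ vertices has $\Theta(k(m/k)^{r-\beta})$ edges, provided $C\log^2(m/k)\le k\le m/r$. Thus random constructions are optimal up to a constant factor. In this range, the result determines the order of magnitude of the largest uniform combinatorial batch code. It also removes the polylogarithmic factors from the theorems of Janzer–Sudakov–Tomon and Kuang–Wang on the Feige–Wagner generalized girth problem, which is new even for graphs.

## 1. Introduction

A combinatorial batch code [IKOS, PSW] stores copies of $n$ items on $m$ servers so that any $k$ items can be retrieved by reading at most $t$ items from each server. It is *$r$-uniform* if every item has $r$ copies. Two questions are basic. How many items can an $r$-uniform code hold? What is the least total storage $N(n,k,m)$ when $t=1$?

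Regard servers as vertices and items as edges, allowing repeated edges. Call a hypergraph *$(k,\beta)$-expanding* if any $i\le k$ edges cover at least $\beta i$ vertices. Let $f_r(m,k,\beta)$ be the largest number of edges of an $r$-uniform $(k,\beta)$-expanding hypergraph on $m$ vertices. By Hall's theorem, the answer to the first question is $f_r(m,k,1/t)$. In general, $f_r(m,k,\beta)$ is the largest left side of a bipartite vertex expander with left degree $r$, $m$ right vertices and expansion factor $\beta$ on sets of size at most $k$.

### Previous results

**Batch codes.** Paterson, Stinson and Wei [PSW] proved
$$f_r(m,k,1)\le (k-1)\binom mr\Big/\binom{k-1}r,$$
which has order $k(m/k)^r$. Bhattacharya, Ruj and Roy [BRR] extended this count to a lower bound on $N(n,k,m)$. They, and independently Bujtás and Tuza, completed the determination of $N(n,k,m)$ for $n\ge\binom m{k-2}$.

For fixed $k\ge 2r+2$, the function $f_r(m,k,1)$ is $\Omega(m^{r-1+r/(k-1)})$ [PSW] and $O(m^{r-1+1/\lfloor k/(r+1)\rfloor})$ [BT]. For $k\ge C\log m$, results of Golovnev, Gur and Shinkar [GGS] give
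$$\Omega\!\left(\frac{m^{r-1}}{k^{r-2}}\right)\le f_r(m,k,1)\le O\!\left(\frac{m^{r-1}}{k^{r-2}}(\log m)^{r-2}\right).$$

**Generalized girth.** Feige and Wagner [FW] asked for the least $t_r(m,d,s)$ such that every $r$-uniform hypergraph with $m$ vertices and average degree at least $d$ has a nonempty subhypergraph of average degree at least $s$ on at most $t_r(m,d,s)$ vertices. For $s>r/(r-1)$, put $a=s/((r-1)s-r)$. For large $d\le m^{1/a}$, the known bounds are
$$\Omega(md^{-a})\le t_r(m,d,s)\le md^{-a}(\log d)^{O(1)}.$$
The upper bound is due to Janzer, Sudakov and Tomon [JST] for graphs and to Kuang and Wang [KW] for $r\ge3$. The range $s\le r/(r-1)$ is treated in [KW]. For $s=2$, the sharp hypergraph Moore bound for even covers [BKNPW, SH] leaves one logarithmic factor.

### New results

All logarithms are binary.

**Theorem 1.** *Fix an integer $r\ge2$ and a real $0<\beta\le r-1$. There are $c,C>0$ such that, whenever $C\log^2(m/k)\le k\le m/r$,*
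$$c\,k(m/k)^{r-\beta}\le f_r(m,k,\beta)\le C\,k(m/k)^{r-\beta}.$$

The lower bound is the standard random construction. The upper bound is our contribution.

**Corollary 2 (batch codes).** *Fix $r\ge2$ and $t\ge1$, and let $C\log^2(m/k)\le k\le m/(3r)$ with $C$ a large constant.*

1. *The largest $r$-uniform batch code holds $\Theta(k(m/k)^{r-1/t})$ items. For $t=1$ this is $\Theta(m^{r-1}/k^{r-2})$.*
2. *If $r\ge3$, there is $c_r>0$ such that for all $n\le c_rk(m/k)^{r-1}$,*
$$N(n,k,m)=rn-\Theta\big(\min\{n,\;k(m/k)^{r-2}\}\big).$$

**Corollary 3 (generalized girth).** *Fix $r\ge2$ and a real $s>r/(r-1)$. For all $d\ge s$,*
$$t_r(m,d,s)=O(md^{-a}+\log^2d).$$
*Hence $t_r(m,d,s)=\Theta(md^{-a})$ for $s\le d\le(m/\log^2m)^{1/a}$.*

For example, a graph of average degree $d$, where $4\le d\le\sqrt m/\log m$, has a subgraph of average degree at least $4$ on $O(m/d^2)$ vertices.

Some lower bound on $k$ is necessary: when $md^{-a}=o(\log m)$, the generalized girth exceeds $md^{-a}$ by an unbounded factor [KW]. We do not settle the range $k<C\log^2(m/k)$, and we do not determine the constants.

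### Idea of the proof

Put $L=\log(m/k)$. We seek a subhypergraph $S$ of size $O(k)$ whose *cost* $|V(S)|-\beta|E(S)|$ is negative. Given about $k$ suitable root vertices, one can lower the cost by $1$ for every $O(L)$ edges added. A gain of order $k/L$ cannot pay for $k$ roots, and this is the obstacle to a bound without logarithms.

We show that most of the hypergraph can be covered by sets of $\Theta(k)$ vertices, each lying in a subhypergraph of size $O(k)$ and cost only $O(k/L)$. These cheap sets are built from less cheap ones, with losses forming a geometric series. Rational and irrational $\beta$ require different constructions.

Several ingredients have earlier sources. The cost is the predimension familiar from work of Hrushovski and of Shelah and Spencer. Our certificates adapt the balanced rooted trees of Bukh and Conlon [BC], used in [JST]. Restricting coordinates to small sets appears in [GGS]. Section 4 is related in spirit to the construction of small contagious sets in random graphs [FKR]. The proof of Theorem 1 is self-contained.

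## 2. Reductions

Put $\kappa=r-\beta\ge1$.

**Lower bound in Theorem 1.** This holds for all $1\le k\le m/r$. Choose $n=\lfloor ck(m/k)^\kappa\rfloor$ distinct random $r$-sets, with $c$ small. For $i\le k$, the probability that some $i$ of them lie in a set of $\lfloor\beta i\rfloor$ vertices is at most
$$\left(\frac{en}i\right)^i\left(\frac{em}{\beta i}\right)^{\beta i}\left(\frac{\beta i}m\right)^{ri}\le(e^{1+\beta}\beta^\kappa c)^i\le3^{-i}.$$
These probabilities sum to less than $1$. A single edge is always expanding, so the rounding only affects the constant. ∎

A *configuration* is a subhypergraph $S$, possibly with isolated vertices. Define its size and cost by
$$|S|=|V(S)|+|E(S)|,\qquad\delta(S)=|V(S)|-\beta|E(S)|.$$

**Proposition 4.** *There is $A=A(r,\beta)$ with the following property. Let $k$ be real, $\lambda=m/k\ge A$, $L=\log\lambda$ and $k\ge AL^2$. Let $H$ be an $r$-partite $r$-uniform hypergraph with parts $V_1,\dots,V_r$ of size $m$, such that*
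$$\delta(S)\ge0\quad\text{whenever }|S|\le Ak.\tag{S}$$
*Then $e(H)<Ak\lambda^\kappa$.*

**Upper bound in Theorem 1.** Order each edge and replace its $i$th vertex $v$ by $(v,i)$. This preserves expansion. Apply Proposition 4 with $k/A$ in place of $k$. Its hypotheses hold when $C$ is large. ∎

**Proof of Corollary 2.** Part 1 is the case $\beta=1/t$.

For part 2, the items with fewer than $r$ copies can be padded to form an $(r-1)$-uniform code. So there are $O(k(m/k)^{r-2})$ of them, which gives the lower bound on $N$. Conversely, split the servers in half. Store $\min\{n,f_{r-1}(\lfloor m/2\rfloor,k,1)\}$ items on one half with $r-1$ copies each. Store the rest on the other half with $r$ copies each. ∎

**Proof of Corollary 3.** Take $\beta=r/s$, so that $\kappa-1=1/a$. Let $k=\lceil C'(md^{-a}+\log^2d)\rceil$ with $C'$ large. If $k>m/r$, take the whole hypergraph. Otherwise Theorem 1 applies and gives
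$$f_r(m,k,\beta)\le Cm(m/k)^{1/a}<md/r.$$
Hence some $i\le k$ edges cover fewer than $ri/s$ vertices. The matching lower bound is in [JST, KW]. ∎

**Conventions.** The rest of the paper proves Proposition 4. Assume (S) and $e(H)\ge Ak\lambda^\kappa$. Implied constants depend only on $r$ and $\beta$, and $A$ is chosen after all other constants. Since $\lambda\ge A$, any fixed positive power of $\lambda$ dominates $L^{O(1)}$.

## 3. Tools

We have $\delta(S\cup S')+\delta(S\cap S')=\delta(S)+\delta(S')$. So (S) gives
$$\delta(S\cup S')\le\delta(S)+\delta(S')\quad\text{if }|S'|\le Ak.\tag1$$

Set
$$\alpha=\beta+1-\lceil\beta\rceil\in(0,1],\qquad u=r-1-\lceil\beta\rceil,$$
so that $\kappa=u+2-\alpha$. We call $V_1$ and $V_2$ the *sides*. The *ends* of an edge are its vertices in the sides, and its *anchors* are its vertices in $V_3,\dots,V_{u+2}$. We view sets of edges as bipartite multigraphs on their ends.

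An edge has $\lceil\beta\rceil-1$ further vertices. Therefore **adding a new edge whose ends and anchors are already present lowers the cost by at least $\alpha$.**

### Tilings

Let $1\le z\le m$. A *$z$-tiling* of $H'\subseteq H$ covers the non-isolated vertices in each part by at most $2m/z$ subsets of that part, each of size $\lceil z\rceil$. We use the following greedy principle.

**(T)** Suppose every subhypergraph of $H'$ with at least $n'$ edges contains, among its non-isolated vertices in each part, a $\lceil z\rceil$-set with a given property. Then, after deleting at most $rn'$ edges, $H'$ has a $z$-tiling by such sets.

Indeed, for each part, repeatedly apply the hypothesis to the edges whose vertex in that part is still uncovered. When fewer than $n'$ such edges remain, delete them. The sets obtained are disjoint.

### Certificates

We allow a modified cost
$$\varphi(S)=\delta(S)-\gamma|V(S)\cap U|,$$
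where $\gamma\ge0$ and $U$ is a vertex set. The case $\gamma>0$ is needed only in Section 5. Enlarging a configuration increases $\varphi$ by no more than it increases $\delta$.

Let $R$ be a set of vertices, called *roots*, and let $\theta\ge0$. A configuration $F$ containing $x$ is a *$\theta$-certificate for $x$ over $R$* if every configuration $S$ containing $V(F)\cap R$ satisfies
$$\varphi(S\cup F)-\varphi(S)\le\theta\cdot\mathbf 1[x\notin V(S)].$$
A set has *rank $\theta$ over $R$* if a $\theta$-certificate has been assigned to each of its vertices.

Using one-vertex certificates, $R$ has rank $0$ and every set has rank $1$. Certificates remain valid when $R$ is enlarged. A certificate for $\delta$ is also one for $\varphi$, and if $x\in U$ and $\theta\ge\gamma$, its rank improves to $\theta-\gamma$.

**Lemma 5 (transfer).** *Fix $\eta>0$ and put $M=\lceil2/\eta\rceil$. Let a source set $X$ and a target set $Y$ lie in opposite sides. Suppose they have ranks $\theta\le\alpha-\eta$ and $\omega\ge\alpha$ over $R$, with certificates of sizes at most $\ell$ and $\ell'$. Let $E$ be a set of edges between them with anchors in $R$, none lying in a certificate of $Y$.*

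*Then some $Y'\subseteq Y$, consisting of ends of edges of $E$, has rank $\theta+\omega-\alpha$ over $R$ with certificates of size at most $\ell+\ell'+r+1$, and satisfies*
$$M|Y'|\ge|E|-\ell|X|-\sigma$$
*in each of the following cases.*

*(a) $\varphi=\delta$, $\ell=O(1)$ and $|R|\le kL^{O(1)}$. Here $\sigma=kL^{O(1)}$.*

*(b) There are $g\ge1$ and a configuration $B$ containing $R$ with $\varphi(B)\le g$ and $|B|+3gM(\ell+r+1)\le\sigma$, and every configuration $S$ of size at most $\sigma$ has $\varphi(S)\ge-g$.*

*Proof.* Discard from $E$ the edges lying in certificates of $X$, and in case (b) also those in $B$. Let $Y'$ be the set of $Y$-ends of the remaining edges.

Take a remaining edge $e$ with ends $x\in X$ and $y\in Y$, whose certificates are $F_x$ and $F_y$. Put $F=F_x\cup F_y\cup e$, and let $S$ contain the roots of $F$. Add $F_x$, $F_y$ and $e$ to $S$ in that order. If $e\in E(S)$, both ends are present and the increase is at most $0$. Otherwise it is at most
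$$\theta+\omega\,\mathbf 1[y\notin V(S)]-\alpha.$$
So $F$ is a $(\theta+\omega-\alpha)$-certificate for $y$.

Pack the remaining edges into edge-disjoint $M$-edge stars centred in $Y'$, leaving fewer than $M$ edges at each centre. Attach to each star the certificates of its $X$-ends. It then has size at most $\ell^*=M(\ell+r+1)$.

Suppose $S$ contains the roots of $h$ stars and none of their $hM$ star edges. Add their certificates, then their centres, then their star edges. This changes $\varphi$ by at most $h(M\theta+1-M\alpha)\le-h$.

In case (b), adding $\lfloor2g\rfloor+1$ stars to $B$ would contradict the hypothesis. So there are at most $2g$ stars, and $|E|\le\ell|X|+|B|+2gM+M|Y'|$.

In case (a), partition $R$ into $L^{O(1)}$ pieces of size at most $k/L$. Each star meets at most $\ell^*$ pieces. At most $\ell^*k/L$ stars meet exactly the same collection of pieces. Otherwise, adding $\lfloor\ell^*k/L\rfloor+1$ of them to the union of those pieces would violate (S). So there are at most $kL^{O(1)}$ stars. ∎

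Let $\theta_i$ be the fractional part of $-i\alpha$.

**Lemma 6 (classes of prescribed rank).** *Let $\alpha<1$, and fix $Q$ such that $\theta_1,\dots,\theta_Q\ne0$. Let $z\ge1$ and $\tau\le1$, with $z/k$ and $\tau$ between $L^{-O(1)}$ and $L^{O(1)}$. Put $\mu=m/z$. Let $G$ be a set of edges with anchors in a set $R_0$ of size at most $kL^{O(1)}$. Suppose the sides of $G$ have a $z$-tiling, whose members we call root classes.*

*After deleting $O(\tau z\mu^{2-\alpha})$ edges, the sides have a $\tau^iz\mu^{\theta_i}$-tiling for each $0\le i\le Q$. Each class in the $i$th tiling has rank $\theta_i$, for the cost $\delta$, over the union of $R_0$ and at most $i+1$ root classes. Its certificates have size $O(1)$ and contain no remaining edge. The implied constants in this paragraph depend only on $r,\beta,Q$.*

*Proof.* The root classes serve for $i=0$. Suppose the $i$th tiling exists, with $i<Q$. Then $\theta_i\ne\alpha$. Put $y=\tau^{i+1}z\mu^{\theta_{i+1}}$. We use Lemma 5 with a fixed margin $\eta$ small enough for all $i<Q$.

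Let $Z$ be the set of vertices of one side not yet covered by new classes. Suppose at least $12M\tau z\mu^{2-\alpha}$ edges meet $Z$.

* If $\theta_i<\alpha$, then $\theta_{i+1}=\theta_i+1-\alpha$. By averaging, some class $X$ of the $i$th tiling sends at least $3My$ edges to $Y=Z$, which has rank $1$.
* If $\theta_i>\alpha$, then $\theta_{i+1}=\theta_i-\alpha$. By averaging, some root class $X$ sends at least $3My$ edges to the intersection $Y$ of $Z$ with some class of the $i$th tiling.

In both cases $y$ exceeds $|X|$ and $k$ by a fixed positive power of $\lambda$. Lemma 5(a) therefore gives a new class of size $\lceil y\rceil$ inside $Z$.

Repeat until fewer than $12M\tau z\mu^{2-\alpha}$ edges meet $Z$, and delete those edges. Do the same on the other side. Finally, delete the $O(m)$ edges in the new certificates. This loss is negligible, since $\tau z\mu^{2-\alpha}=\tau m\mu^{1-\alpha}$. ∎

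We also need a form of the Moore bound.

**Lemma 7.** *Let $\Gamma$ be a multigraph, with loops allowed, having at most $v$ vertices and at least $\Delta v$ edges, where $\Delta\ge16$. For every integer $1\le h\le v$, it has a subgraph $\Gamma'$ with*
$$e(\Gamma')-v(\Gamma')\ge h,\qquad e(\Gamma')=O\!\left(h+\frac{h\log(v/h)}{\log\Delta}\right).$$

*Proof.* Put $\rho=\lceil2\log(v/h)/\log\Delta\rceil$. Call a rooted tree of depth at most $\rho$ *large* if it has at least $v/h$ vertices, and *rich* if its vertex set spans two additional edges.

Every subgraph of minimum degree at least $\Delta/2$ contains a large or rich tree. Indeed, take a breadth-first tree to depth $\rho$. If it is not rich, each vertex at depth less than $\rho$ has at least $\Delta/2-3\ge\sqrt\Delta$ children, so it is large.

Take a maximal vertex-disjoint family of large or rich trees. If $h$ of them are rich, take two additional edges in each, together with the tree paths from their ends to the root.

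Otherwise there are at most $2h$ trees. By maximality, at most $\Delta v/2$ edges avoid them. Attach each outside neighbour of the trees by one edge. The vertex set of the resulting forest spans at least $8v$ edges, hence at least $3h$ non-forest edges. Take $3h$ of these, together with the paths from their ends to the roots. This subgraph has at least $3h-2h$ more edges than vertices. ∎

If $\beta=r-1$, apply Lemma 7 to the multigraph of ends, with $v=2m$, $\Delta=16$ and $h=1$. This gives a configuration of negative cost and size $O(\log m)=O(k)$, contradicting (S). **From now on $\kappa>1$.**

## 4. Rational $\beta$

Let $q$ be the denominator of $\alpha$ in lowest terms, and put $\nu=u+2q$. We first construct a graph in which a vertex costs $\alpha$ and an edge gains $\alpha$.

**Lemma 8.** *There is a constant $C_1$ with the following property. Let $k\le z\le kL^{O(1)}$ and $\mu=m/z$. Suppose $H'\subseteq H$ has at least $C_1z\mu^\kappa$ edges and a $z$-tiling. Suppose each tile $T$ comes with a configuration $B_T$ of size at most $kL^{O(1)}$.*

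*Then we can choose at most $\nu$ tiles, with union $R$, and a multigraph $\Gamma$ whose vertices are non-isolated vertices of $H'$ in $V_1$, so that the following hold.*

*(i) Each vertex and edge of $\Gamma$ has an associated configuration of size $O(1)$, and that of a vertex contains the vertex. For a subgraph $\Gamma'$, let $F(\Gamma')$ be the union of its configurations. Then*
$$\delta(S\cup F(\Gamma'))\le\delta(S)+\alpha\big(v(\Gamma')-e(\Gamma')\big)$$
*whenever $S$ contains $V(F(\Gamma'))\cap R$ and all edges of $S$ lie in the chosen $B_T$.*

*(ii) $\Gamma$ has minimum degree at least $2$, $e(\Gamma)\ge16v(\Gamma)$ and $v(\Gamma)\ge k\lambda^{\alpha/2}$.*

*Proof.* By averaging, choose one tile in each anchor part so that at least $C_12^{-u}z\mu^{2-\alpha}$ edges have all their anchors in these tiles. Keep only those edges. Put $w=\lceil z\mu^\alpha\rceil$.

If $C_1$ is large, there are $W\subseteq V_1$ and $W'\subseteq V_2$, of size $w$ and rank $\alpha$, joined by at least $36w$ edges that lie in none of their certificates. For $\alpha=1$, take the two sides. For $\alpha<1$, apply Lemma 6 with $\tau=1$ and $Q=q-1$, so that $\theta_Q=\alpha$, and average over pairs of classes. At most $\nu$ tiles are used as roots.

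Discard the edges in the chosen $B_T$, which number at most $w$. At each vertex of $W'$, pair up the remaining edges, leaving at most one unpaired. Regard each pair as an edge joining its ends in $W$. This gives a multigraph on $W$ with at least $17w$ edges. Repeatedly delete vertices of degree at most $1$. The resulting $\Gamma$ has at least $16w$ edges.

Associate to a vertex its certificate. Associate to an edge its two hyperedges and the certificate of their common end in $W'$. Adding the certificates in $F(\Gamma')$ costs at most $\alpha(v(\Gamma')+e(\Gamma'))$. The $2e(\Gamma')$ paired hyperedges are then still new, and each gains at least $\alpha$. This proves (i).

Suppose $v(\Gamma)<k\lambda^{\alpha/2}$. Partition $R$ into $L^{O(1)}$ pieces of size at most $k/L$. The configurations of an edge and its ends meet $O(1)$ pieces. So some subgraph with at least $k\lambda^\alpha/L^{O(1)}$ edges has all its roots in one set $R'$ of size $O(k/L)$.

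Apply Lemma 7 to this subgraph with $v=k\lambda^{\alpha/2}$, $\Delta=\lambda^{\alpha/3}$ and an integer $h=\Theta(k/L)$ exceeding $|R'|/\alpha$. By (i) with $S=R'$, we obtain a configuration of negative cost and size $O(k/L)$, contradicting (S). ∎

**Lemma 9.** *Let $b\ge1$ be an integer, and let $\Gamma$ have minimum degree at least $2$ and $v\ge10b$ vertices. There are at least $v/(5b)$ edge-disjoint subgraphs $\Gamma_i$ with $e(\Gamma_i)\le2b$ and $v(\Gamma_i)-e(\Gamma_i)\le1$, and pairwise disjoint sets $O_i\subseteq V(\Gamma_i)$ of size at least $b$.*

*Proof.* In a component with more than $b$ vertices, take a rooted spanning tree. Choose a deepest vertex with at least $b$ edges below it. Each of its branches has at most $b$ edges, so some of the branches together have between $b$ and $2b$ edges. They form a subgraph $\Gamma_i$. Remove them, keeping the chosen vertex, and let $O_i$ be the set of removed vertices. Repeating this while at least $b$ edges remain removes at least half of the component.

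Every other component has a spanning subgraph with equally many edges and vertices. Group these subgraphs into unions $\Gamma_i$ with between $b$ and $2b$ vertices, leaving fewer than $b$ vertices over, and put $O_i=V(\Gamma_i)$.

The sets $O_i$ have size at most $2b$ and cover at least $v/2-b$ vertices. So there are at least $v/(5b)$ of them. ∎

### Building cheap sets

Let $J$ be least with $(2\nu)^J\ge L$. For $0\le j\le J$, put
$$b_j=\lceil(2\nu)^{-j}L\rceil,\qquad z_j=2^{j/(\kappa-1)}k,\qquad g_j=C_3(2\nu)^{-j}k/L,$$
where $C_3$ is chosen below. Then $z_j\le kL^{O(1)}$ and $z_j(m/z_j)^\kappa=2^{-j}k\lambda^\kappa$. Fix an integer $C_2\ge1$ such that $|F(\Gamma_i)|\le C_2b$ for the subgraphs in Lemma 9.

A *level-$j$ kit* for a set $T$ consists of a *base* configuration $B$ and at most $2z_j/b_j$ *block* configurations $F_i$. The blocks must cover $T$, and we require
$$|B|\le2C_2Lg_j,\qquad|F_i|\le C_2b_j,\qquad\delta\Big(B\cup\bigcup_{i\in I}F_i\Big)\le g_j+|I|\quad\text{for every index set }I.$$

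**Lemma 10.** *For large $C_3$, the following holds for all $j<J$. Suppose $H'\subseteq H$ has a $z_{j+1}$-tiling by sets with level-$(j+1)$ kits, and $e(H')\ge C_12^{-j-1}k\lambda^\kappa$. Then each part contains a set of $\lceil z_j\rceil$ non-isolated vertices of $H'$ with a level-$j$ kit.*

*Proof.* By symmetry it suffices to treat $V_1$. Apply Lemma 8, taking $B_T$ to be the union of the kit of $T$. Then apply Lemma 9 with $b=b_j$. This gives at least $k\lambda^{\alpha/2}/(5b_j)$ candidate blocks $F(\Gamma_i)$.

The chosen old kits have $p\le2\nu z_{j+1}/b_{j+1}$ blocks in total. For each candidate, fix at most $t=C_2b_j$ old blocks that cover its roots. Put $\varepsilon=\lambda^{-\alpha/(4t)}$, and select
$$h=\min\{p,\lceil\varepsilon p\rceil+t\}$$
old blocks uniformly at random.

A candidate *survives* if all its old blocks are selected. This has probability at least $\varepsilon^t=\lambda^{-\alpha/4}$. So for some selection, at least $k\lambda^{\alpha/4}/(5b_j)\ge\lceil z_j/b_j\rceil$ candidates survive. Keep exactly $\lceil z_j/b_j\rceil$ of them as the new blocks. Their disjoint sets $O_i$ contain $\lceil z_j\rceil$ vertices, which form $T$.

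Since $t\le2C_2(2\nu)^{-j}L$, we have
$$\varepsilon\le2^{-\alpha(2\nu)^j/(8C_2)},\qquad p\le2^{O(j+1)}k/L.$$
The first bound decays doubly exponentially in $j$. Using also $L\le k/L$, we get
$$h\le\varepsilon p+t+1=O\big((2\nu)^{-j}k/L\big).$$
The implied constant is independent of $j$ and $C_3$. Choose $C_3$ so that $h\le g_j/2$.

Let $B$ be the union of the old bases and the selected old blocks. As $\nu g_{j+1}=g_j/2$ and $b_{j+1}\le2L$,
$$|B|\le2\nu C_2Lg_{j+1}+C_2b_{j+1}h\le2C_2Lg_j\le Ak.$$
By (1), $\delta(B)\le\nu g_{j+1}+h\le g_j$.

Finally, $B$ contains the roots of all new blocks. Since the $\Gamma_i$ are edge-disjoint, a union of $|I|$ of them has at most $|I|$ more vertices than edges. Lemma 8(i) now gives the last kit inequality. ∎

**Proof of Proposition 4 for rational $\beta$.** Since $b_J=1$, every $\lceil z_J\rceil$-set has a level-$J$ kit, with empty base and one-vertex blocks. Apply Lemma 10 and (T) for $j=J-1,\dots,0$. In total, at most $rC_1k\lambda^\kappa$ edges are deleted. The remaining hypergraph has at least $C_1k\lambda^\kappa$ edges and a $k$-tiling by sets with level-$0$ kits.

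Apply Lemma 8 once more, and let $B$ be the union of the chosen kits. It contains $R$ and has size $O(k)$. By (1),
$$\delta(B)\le\nu(C_3+2)k/L.$$
Apply Lemma 7 to $\Gamma$ with $v=v(\Gamma)$, $\Delta=16$ and $h=\lceil2\nu(C_3+2)k/(\alpha L)\rceil$. Since $h\le v\le m$, the resulting $\Gamma'$ has $O(k)$ edges. By Lemma 8(i), $B\cup F(\Gamma')$ has negative cost and size $O(k)$. This contradicts (S). ∎

## 5. Irrational $\beta$

A set of rank $\theta$ naturally has size about $k\lambda^\theta$. We show how to square any surplus over this size while only doubling the size of the certificates.

Fix $\eta>0$ with $10\eta<\min\{\alpha,1-\alpha\}$. Write $x\approx y$ for $|x-y|\le\eta/10$. Since $\alpha$ is irrational, we can fix $Q$ so that every $x\in[0,1]$ satisfies $x\approx\theta_i$ for some $1\le i\le Q$. Call $\theta_1,\dots,\theta_Q$ the *available ranks*.

We will choose large constants $C_4\ge2/\eta$, $i_0$ and $j_0$, in that order. In this section, put
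$$z_j=4^{-j}k,\qquad\gamma_j=2^j/L,\qquad J=\lceil\log L\rceil+i_0+1.$$
Since $k\ge AL^2$, we have $z_J\ge1$.

For $j\le J$, call a set of $\lceil z_j\rceil$ vertices *$j$-cheap* if it lies in a configuration $B$ with
$$|B|\le C_4z_j,\qquad\delta(B)\le C_4\gamma_jz_j.$$
If $\gamma_j>\eta$, every set of that size is $j$-cheap.

**Lemma 11 (amplification).** *Let $j\ge j_0$ and $\gamma_j\le\eta$. Suppose $H'\subseteq H$ has a $z_{j'}$-tiling by $j'$-cheap sets for every $j<j'\le J$. Let $U$ be its set of non-isolated vertices in $V_1$. Suppose $e(H')\ge Dk\lambda^\kappa$, where*
$$(D,\gamma)=(2^{-j},\gamma_j)\quad\text{or}\quad(D,\gamma)=(2^{2^j},0).$$
*Then some configuration $S$ with $|S|\le C_4z_j$ satisfies*
$$\varphi(S)=\delta(S)-\gamma|V(S)\cap U|<-\gamma_jz_j.$$

*Proof.* Suppose not. Put $g=\gamma_jz_j\ge1$ and $I=\lceil\log L\rceil+1-j$. We work in rounds $i=0,\dots,I-1$. In round $i$, the symbols $\gtrsim$ and $\lesssim$ hide factors $2^{O(j+i)}\le L^{O(1)}$. Their implied constants may depend on $C_4$ and $i_0$, but not on $j_0$.

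**Preparation.** Choose one $(j+i_0)$-cheap tile in each anchor part so that the graph $G$ of edges anchored in them has
$$e(G)\ge2^{-O(j)}Dk\lambda^{2-\alpha}.$$
For each round $i$, apply Lemma 6 to $G$ with the $(j+i_0+i)$-cheap tiles as root classes. Take $\tau=2^{-c'(j+i)}$, with $c'$ large enough that at most $2^{-i-2}e(G)$ edges are deleted. After all these deletions, repeatedly remove vertices of degree less than $e(G)/(8m)$.

At least a quarter of the edges remain. Call the remaining graph $G$ again. In round $i$, its minimum degree is $\gtrsim\lambda^{1-\alpha}$. For each available rank $\omega$, its sides are covered by $\lesssim\lambda^{1-\omega}$ classes of rank $\omega$, each of size at most $k\lambda^\omega$. No edge of $G$ lies in their certificates. Averaging gives:

**(E)** Every set $Z$ of vertices of $G$ in one side sends $\gtrsim|Z|\lambda^{\omega-\alpha}$ edges to some class of rank $\omega$. This remains true if $O(L|Z|)$ edges are forbidden.

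We will construct sets $X_0,\dots,X_I$, each in one side of $G$, where $X_i$ has rank $\xi_i\approx\alpha+\eta$ for $\varphi$ and
$$|X_i|=P_i\,k\lambda^{\xi_i},\qquad P_i\ge1.$$

**Why Lemma 5(b) applies.** In the construction below, the certificates of $X_i$ have size at most $\ell_i$, where $\ell_0=O(1)$ and $\ell_{i+1}\le2\ell_i+O(1)$. Hence all certificates have size $O(2^I)=O(1/\gamma_j)$, with a constant independent of $C_4,i_0,j_0$.

Each application of Lemma 5 involves only $O(1)$ classes from each round. Its roots therefore lie in $O(1)$ cheap sets from each level $j+i_0+i$. Let $B$ be the union of their configurations. Summing geometric series and using (1),
$$|B|=O(C_44^{-i_0}z_j),\qquad\varphi(B)\le\delta(B)\le O(C_42^{-i_0}g).$$

We use the margin $\eta/2$ in Lemma 5. First choose $C_4$ so that $z_j+3gM(\ell+r+1)\le C_4z_j$ for all the certificate sizes $\ell$ above. Then choose $i_0$ so that $|B|\le z_j$ and $\varphi(B)\le g$. Case (b) now holds with $\sigma=C_4z_j$.

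In every application, the number of edges will exceed both $k$ and the size of the source by a fixed positive power of $\lambda$. So the output set has size at least a constant times the number of edges.

**The initial set.** Choose available ranks $\zeta\approx\alpha-\eta$ and $\omega$ such that
$$\xi_0:=\zeta+\omega-\gamma-\alpha\approx\alpha+\eta.$$
By averaging over round-$0$ classes, some class of rank $\zeta$ in $V_2$ and some class of rank $\omega$ in $V_1$ are joined by $\gtrsim Dk\lambda^{\zeta+\omega-\alpha}$ edges. The intersection of the second class with $U$ has rank $\omega-\gamma$ for $\varphi$. Lemma 5 gives $X_0$ with $P_0\gtrsim D\lambda^\gamma$. For either choice of $(D,\gamma)$,
$$\log P_0\ge2^j-O(j).\tag2$$

**One round.** Write $X,\xi,P$ for $X_i,\xi_i,P_i$. In steps 1–4, forbid the $O(L|X|)$ edges lying in certificates of $X$. Fix available ranks $\omega^-\approx\alpha-4\eta$ and $\omega^+\approx\alpha+\eta$.

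1. *Cover half of $X$ by pieces of low rank.* By (E), any $Z\subseteq X$ with $|Z|\ge|X|/2$ sends $\gtrsim|X|\lambda^{\omega^--\alpha}$ edges to a class of rank $\omega^-$. Lemma 5, with target $Z$, gives a piece of $Z$ of size $\gtrsim|X|\lambda^{\omega^--\alpha}$ and rank $\xi+\omega^--\alpha\le\alpha-2\eta$. Truncate it, if necessary, to size $\lfloor|X|\lambda^{\omega^--\alpha}\rfloor$. Repeating, we cover at least half of $X$ by $\lesssim\lambda^{\alpha-\omega^-}$ pieces. Each piece uses just one new class.

2. *Find vertices with many edges into $X$.* By (E), the union of the pieces sends $\gtrsim|X|\lambda^{\omega^+-\alpha}$ edges to a class $W$ of rank $\omega^+$. In the graph of these edges, remove the vertices of $W$ whose degree is less than half the average over $W$. The resulting graph $G^*$ keeps at least half the edges. Since $|W|\le k\lambda^{\omega^+}$, its vertices in $W$ have degree $\gtrsim P\lambda^{\xi-\alpha}$.

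3. *Move to $W$.* Some piece meets $\gtrsim|X|\lambda^{\omega^-+\omega^+-2\alpha}$ edges of $G^*$. Use it as the source in Lemma 5. We obtain $Y\subseteq W\cap V(G^*)$ of rank
$$\psi=\xi+\omega^-+\omega^+-2\alpha$$
and size $\gtrsim Pk\lambda^\psi$. Here $|\psi-(\alpha-2\eta)|\le0.3\eta$.

4. *Move back to $X$.* The set $Y$ meets $\gtrsim P^2k\lambda^{\psi+\xi-\alpha}$ edges of $G^*$. Apply Lemma 5 with source $Y$ and target $X$, using the original certificates of $X$. We obtain $X'\subseteq X$ of rank $\zeta=\psi+\xi-\alpha$ and size $\gtrsim P^2k\lambda^\zeta$. Here $|\zeta-(\alpha-\eta)|\le0.4\eta$.

5. *Restore the rank.* Choose an available $\omega$ with $\xi_{i+1}:=\zeta+\omega-\alpha\approx\alpha+\eta$. Then $\omega\ge\alpha+\eta$. By (E) and Lemma 5 with source $X'$, there is a set $X_{i+1}$ of rank $\xi_{i+1}$ and size $\gtrsim P^2k\lambda^{\xi_{i+1}}$.

The set $X_{i+1}$ uses three new classes. Step 4 doubles the certificate size up to an additive constant, and the other steps add only a constant. This confirms the claims made above about roots and certificate sizes.

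**The contradiction.** By (2) and step 5, there is a constant $c$ with
$$\log P_0\ge2^j-cj,\qquad\log P_{i+1}\ge2\log P_i-c(j+i).$$
So $a_i=\log P_i-c(j+i+1)$ satisfies $a_{i+1}\ge2a_i$. Choose $j_0$ so that $a_0\ge2^{j-1}$ for all $j\ge j_0$. Then $P_i\ge1$ throughout, and $\log P_I\ge2^{I+j-1}\ge L$. Hence $|X_I|>k\lambda=m$, which is impossible. ∎

**Proof of Proposition 4 for irrational $\beta$.** We construct tilings by $j$-cheap sets for $j=J,J-1,\dots,j_0+1$. When $\gamma_j>\eta$, any tiling works.

Otherwise, take any subhypergraph of the current hypergraph with at least $2^{-j}k\lambda^\kappa$ edges. Apply Lemma 11 with the first choice of $(D,\gamma)$. The resulting $S$ has $\delta(S)\ge0$ by (S), so
$$|V(S)\cap U|>z_j,\qquad\delta(S)<\gamma_j|V(S)\cap U|\le C_4\gamma_jz_j.$$
Thus $U$ contains a $j$-cheap set. By symmetry the same holds in every part. So (T) gives the required tiling at a loss of at most $r2^{-j}k\lambda^\kappa$ edges.

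At the end, at least $(A-r)k\lambda^\kappa\ge2^{2^{j_0}}k\lambda^\kappa$ edges remain, and $\gamma_{j_0}\le\eta$ because $\lambda\ge A$. Apply Lemma 11 with $j=j_0$ and the second choice of $(D,\gamma)$. It gives a configuration of negative cost and size at most $C_4k$, contradicting (S). This completes the proof of Proposition 4 and of Theorem 1. ∎
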